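\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\nc}{\operatorname{nc}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Z}{\mathscr{Z}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Mutation in type $D$ from two crossing tests]
{Mutation in cluster categories of type $D$\\ from two crossing tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gratz proved that Iyama--Yoshino mutation in the cluster category of type $D_n$
is given by rotating the cells of a centrally symmetric dissection of a $2n$-gon.
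We give a short proof that computes no extension. The long exact sequence of an
approximation triangle imposes two crossing conditions on its cone, and an
elementary argument shows that only the rotated arc can satisfy both.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The model}
Let $n\ge4$. Let $\Pi$ be a regular $2n$-gon with centre $c$ and vertices labelled
anticlockwise by $\mathbb Z/2n$. A \emph{chord} joins two non-adjacent vertices.
Two chords \emph{cross} if their four endpoints are distinct and alternate around
$\Pi$. By an \emph{arc} we mean either a pair $\{(i,j),(i+n,j+n)\}$ of chords that
are not diameters, or a diameter coloured red or green. Two arcs \emph{cross} if a
chord of one crosses a chord of the other, except that diameters of the same colour
never cross. This model is due to Fomin and Zelevinsky \cite{FZ}.

Let $\CC$ be the cluster category of type $D_n$ over an algebraically closed field.
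It is a Hom-finite Krull--Schmidt triangulated category \cite{BMRRT,K}, with shift
$\Sigma$. Its indecomposable objects, up to isomorphism, are identified with the
arcs in such a way that:
\begin{itemize}
\item[(M1)] $\Ext^1(a,b)\neq0$ if and only if $a$ and $b$ cross;
\item[(M2)] the chords of $\Sigma a$ arise from those of $a$ by
$(i,j)\mapsto(i-1,j-1)$.
\end{itemize}
This is Schiffler's description \cite{S}; his punctured $n$-gon is the quotient of
$\Pi$ by the half-turn. It is also the starting point of \cite{G}, and it is all
that we use about $\CC$.

\subsection*{The theorem}
Subcategories are full and closed under isomorphisms, finite sums and summands. They
are thus of the form $\add\X$ for sets $\X$ of arcs. Throughout, fix a set $\D$ of
pairwise non-crossing arcs and let $D=\add\D$ be the corresponding rigid
subcategory. Following Iyama and Yoshino \cite{IY}, for a subcategory $M$ put
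\begin{align*}
\mu_D^-(M)&=\{t : \Ext^1(t,D)=0,\ \exists\text{ triangle }
   m\to d\to t\to\Sigma m,\ m\in M,\ d\in D\},\\
\mu_D(M)&=\{t : \Ext^1(D,t)=0,\ \exists\text{ triangle }
   t\to d\to m\to\Sigma t,\ m\in M,\ d\in D\}.
\end{align*}
A pair $(M,N)$ is a \emph{$D$-mutation pair} if $D\subset N\subset\mu_D^-(M)$ and
$D\subset M\subset\mu_D(N)$.

Let $\nc\D$ be the set of arcs crossing no arc of $\D$. The arcs of $\D$ cut $\Pi$
into cells, and rotating the diagonals of each cell one step clockwise defines a
permutation $\rho$ of $\nc\D$. We recall the details in Section~\ref{s:cells}. In
the notation of \cite{G}, $\rho=\mu_\D^-$ and $\rho^{-1}=\mu_\D$. For
$\X,\X'\subset\nc\D$, the pair $(\X,\X')$ is a \emph{$\D$-mutation pair} if
$\D\subset\X'\subset\rho\X$ and $\D\subset\X\subset\rho^{-1}\X'$.

\begin{thmA}[{Gratz \cite[\S6]{G}}]
Let $\X,\X'\subset\nc\D$. Then $(\X,\X')$ is a $\D$-mutation pair if and only if
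$(\add\X,\add\X')$ is a $D$-mutation pair.
\end{thmA}

\subsection*{Previous work}
The substance of Theorem~A is the existence of triangles
$a\to d\to\rho a\to\Sigma a$ with $d\in D$. In type $A$, Zhou and Zhu \cite{ZZ}
obtain them from the explicit formula for the extensions between crossing
diagonals. In type $D$, Gratz first proves that $\Ext^1(a,\rho a)$ is
one-dimensional for $a\notin\D$. She then passes to modules over the path algebra
and computes the middle term by intersecting starting and ending frames in the
Auslander--Reiten quiver, using \cite[\S8]{BMRRT} and tables of Bongartz. This takes
five cases, several with subcases, according to the positions of $a$ and $\rho a$
and to which of them are diameters.

Later results suggest two other routes. Dom\'inguez and Garc\'ia Elsener \cite{DG}
describe all non-split triangles with indecomposable end terms in type $D$ by skein
relations. Their proof again goes through the extensions of modules over the path
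algebra. Alternatively, for cluster categories of marked surfaces, Iyama--Yoshino
reduction corresponds to cutting the surface \cite{MP,QZ,HZZ} and the shift is the
tagged rotation \cite{BQ}. For the mutation of cotorsion pairs on unpunctured
surfaces see \cite{ZZZ}. These results apply to many more categories, but they rest
on the theory of quivers with potential.

\subsection*{What is new}
We start from the minimal left $D$-approximation $a\to d$ and identify its cone,
without ever determining $d$. The new ingredient is the following purely
combinatorial statement, which to our knowledge has not appeared before.

\begin{propB}
Let $a,t\in\nc\D$ be crossing arcs. Suppose that for every $z\in\nc\D$:
\begin{itemize}
\item[\rm(T1)] if $z$ crosses $t$, then $z$ crosses $\Sigma a$;
\item[\rm(T2)] if $z$ crosses $a$, then $z$ crosses $\Sigma^{-1}t$.
\end{itemize}
Then $t=\rho a$.
\end{propB}

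The cone passes both tests by the long exact sequence. If it were in the wrong
position, the two tests would force the centre $c$ to lie at two different points on
the boundary of a cell. This single argument, in Section~\ref{s:tests}, covers all
cells and all arcs. It replaces the dimension count, the passage to modules, the
frames and the case analysis of \cite{G}.

Sections~\ref{s:cells} and~\ref{s:proof} contain the definition of $\rho$ and
standard arguments about approximations. We include proofs there too, so that no
result of \cite{G} is used. The whole proof is valid in any Hom-finite
Krull--Schmidt triangulated category, over any field, whose indecomposables are
indexed by the arcs so that (M1) and (M2) hold.

\section{Cells and their rotation}\label{s:cells}

The definitions in this section are those of \cite[\S5]{G}. Since $\D$ is
non-crossing, there are three possibilities for its diameters:
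\begin{enumerate}
\item[(0)] there are none;
\item[(1)] there is at least one, and all have the same colour, say red;
\item[(2)] they are the red and the green copy of a single diameter.
\end{enumerate}
In case (1), regard $c$ as an extra vertex and draw every red diameter as two radii.
Draw every other arc as its chord or chords.

The drawing of $\D$ cuts $\Pi$ into closed polygons, the \emph{cells}. They are
convex, since the cuts run along whole chords, and the half-turn permutes them. The
vertices of a cell are all the vertices lying in it. Their angles are less than
$\pi$, except that there is a straight angle at $c$ when $\D$ has exactly one
coloured diameter. We write $x^-$ and $x^+$ for the predecessor and successor of a
vertex $x$ in the anticlockwise order \emph{of the cell}. A \emph{diagonal} joins
two non-adjacent vertices of a cell. Two diagonals of a cell \emph{interlace} if
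their four endpoints are distinct and alternate around it.

Put $\Z=\nc\D\setminus\D$. A diagonal \emph{represents} $a\in\Z$ if it is one of the
segments by which $a$ is drawn.

\begin{lemma}\label{l:cells}\leavevmode
\begin{enumerate}
\item[(a)] Every arc of $\Z$ is represented by a diagonal of a cell. The cell and
the diagonal are unique up to the half-turn.
\item[(b)] Every diagonal represents exactly one arc of $\Z$, except that in case
{\rm(0)} a diameter represents both of its coloured copies.
\item[(c)] Crossing arcs of $\Z$ are represented by interlacing diagonals of one
cell. Conversely, a diagonal that interlaces a representative of $a$ represents an
arc crossing $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (2), $\Z$ contains no diameter. In case (1), it contains a green diameter
exactly when $\D$ has a single diameter, and then it contains only the green copy
$g$ of that diameter. Leave aside for the moment $g$ and the diagonals $c^-c^+$
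across a straight angle.

By convexity, the remaining diagonals are the segments between vertices whose
interiors avoid $\partial\Pi$ and the drawing of $\D$. Each lies in just one cell.
Two distinct ones interlace in a common cell exactly when their interiors meet. Such
a segment is a non-diameter chord, a radius in case (1), or a diameter in case (0).
As the drawing of $\D$ is centrally symmetric, these are exactly the segments of the
remaining arcs of $\Z$. Two of these arcs cross exactly when they have distinct
segments whose interiors meet. The one exception is a pair of diameters of equal
colour in case (0), and there we may choose the other colour in the second part
of (c).

Finally, $g$ is represented by $c^-c^+$ in each of the two cells at $c$. This
diagonal interlaces exactly the diagonals ending at $c$, which represent the red
diameters of $\Z$. These are exactly the arcs of $\Z$ crossing $g$, because a
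non-diameter arc crossing $g$ would also cross its red copy.
\end{proof}

Define $\rho$ to be the identity on $\D$. If $a\in\Z$ is represented by the diagonal
$xy$, let $\rho a$ be the arc represented by $x^-y^-$. This leaves a choice only
when $x^-y^-$ is a diameter in case (0). The cell then has $c$ in its interior, so
it is invariant under the half-turn and $xy$ is a diameter too. In this case
$\rho a$ is given the colour opposite to that of $a$. By Lemma~\ref{l:cells},
$\rho$ is a well-defined permutation of $\nc\D$.

\section{The two tests determine the rotation}\label{s:tests}

\begin{lemma}\label{l:centre}
Let $xy$ be a diagonal of a cell $P$, representing the arc $a$.
\begin{enumerate}
\item[(a)] If $xy^-$ is a diagonal representing an arc that crosses $\Sigma a$, then
$c$ is either $x$ or the midpoint of the side $y^-y$.
\item[(b)] If $xy^+$ is a diagonal representing an arc that crosses $\Sigma^{-1}a$,
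then $c$ is either $x$ or the midpoint of the side $yy^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a). The argument involves only chords, and its mirror image proves (b).

Suppose $x\ne c$, and rotate the labels so that $x=0$. Let
$u,v\in\{1,\dots,2n-1\}$ be the vertices at which the rays from $x$ through $y^-$
and $y$ leave $\Pi$. Thus $u=y^-$ and $v=y$, except that $c$ is replaced by $n$, and
$(0,u)$ and $(0,v)$ are chords of the two arcs. The rays are distinct, because three
collinear vertices of $P$ are consecutive, whereas $x$ is adjacent to neither $y^-$
nor $y$. Hence $u<v$ by convexity.

By (M2), the chords of $\Sigma a$ are $(2n-1,v-1)$ and $(n-1,v+n-1)$. By central
symmetry one of them crosses $(0,u)$, and so has an endpoint in $\{1,\dots,u-1\}$.
The first has no such endpoint, and if $v\le n$ neither has the second. So $v>n$,
the second chord is $(v-n-1,n-1)$, and its crossing with $(0,u)$ gives
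$v-n-1<u<n-1$. Therefore
\[
u<n<v\qquad\text{and}\qquad v-u\le n .
\]
In particular $u=y^-$ and $v=y$.

If $v-u<n$, then $u$, $v-u$ and $2n-v$ are all less than $n$, so $c$ is interior to
the triangle with vertices $0,u,v$, and hence to $P$. Then $P$ is invariant under
the half-turn, so $n$ is a vertex of $P$ strictly between $y^-$ and $y$. This is
impossible. Thus $v-u=n$, and $c$ is the midpoint of $y^-y$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\coordinate (x) at (180:1);
\coordinate (p) at (225:1);
\coordinate (pp) at (270:1);
\coordinate (ym) at (315:1);
\coordinate (y) at (0:1);
\coordinate (q) at (90:1);
\draw[gray] (x)--(p)--(pp)--(ym)--(y)--(45:1)--(q)--(135:1)--cycle;
\draw[thick] (x)--(y) node[pos=.75,above]{$a$};
\draw[thick] (p)--(q) node[pos=.7,left]{$t$};
\draw[dashed] (x)--(ym) node[pos=.8,above]{$z$};
\draw[dashed] (q)--(pp) node[pos=.25,right]{$z'$};
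\node[left] at (x) {$x$};
\node[below left] at (p) {$p$};
\node[below] at (pp) {$p^+$};
\node[below right] at (ym) {$y^-$};
\node[right] at (y) {$y$};
\node[above] at (q) {$q$};
\end{tikzpicture}
\caption{The two test arcs in a schematic cell, when $p\ne y^-$. The vertices $p^+$
and $y^-$ may coincide.}\label{f:tests}
\end{figure}

\begin{proof}[Proof of Proposition~B]
As $a$ and $t$ cross, neither lies in $\D$. By Lemma~\ref{l:cells}(c), they are
represented by diagonals $xy$ and $pq$ of one cell, with $x,p,y,q$ in anticlockwise
order.

Suppose that $p\ne y^-$. Then $xy^-$ is a diagonal interlacing $pq$, and $qp^+$ is a
diagonal interlacing $xy$; see Figure~\ref{f:tests}. By Lemma~\ref{l:cells}(c),
$xy^-$ represents an arc $z$ crossing $t$, and $qp^+$ represents an arc $z'$
crossing $a$. By (T1), $z$ crosses $\Sigma a$, so Lemma~\ref{l:centre}(a) says that
\[
c\text{ is either }x\text{ or the midpoint of }y^-y .
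\]
By (T2), $z'$ crosses $\Sigma^{-1}t$, so Lemma~\ref{l:centre}(b), applied to the
diagonal $qp$, says that
\[
c\text{ is either }q\text{ or the midpoint of }pp^+ .
\]
But $x$ and $q$ are distinct vertices of the cell, and $y^-y$ and $pp^+$ are distinct
sides. So these four points are distinct, a contradiction.

Hence $p=y^-$. The same argument with $(y,q,x,p)$ in place of $(x,p,y,q)$ gives
$q=x^-$. So $t$ and $\rho a$ are represented by the same diagonal. By
Lemma~\ref{l:cells}(b) they are equal, unless this diagonal is a diameter in case
(0). In that case $a$ is a diameter too, and $t$ has the opposite colour because it
crosses $a$. So again $t=\rho a$.
\end{proof}

\begin{remark}
One test would not suffice. Let $n=4$, let $\D$ consist of both copies of $(0,4)$,
and name each arc by one of its chords. For $a=(0,2)$ we have $\rho a=(1,4)$. The
arc $t=(1,3)$ crosses $a$ and satisfies (T1). It fails (T2) for $z=(1,4)$.
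\end{remark}

\section{Proof of Theorem A}\label{s:proof}

Recall that $f\colon m\to d$ with $d\in D$ is a \emph{left $D$-approximation} if
every map from $m$ to an object of $D$ factors through $f$. It is \emph{minimal} if
every $\delta\in\End(d)$ with $\delta f=f$ is invertible. Since $\D$ is finite and
$\CC$ is Hom-finite and Krull--Schmidt, every object has a minimal left
$D$-approximation, unique up to isomorphism. Every left $D$-approximation is the
direct sum of the minimal one and a map $0\to e$ with $e\in D$. The dual statements
hold for right approximations.

\begin{lemma}\label{l:cone}
Let $a\in\Z$, and let $a\xrightarrow{f}d\to t\xrightarrow{h}\Sigma a$ be a triangle
in which $f$ is a minimal left $D$-approximation. Then $t\cong\rho a$.
\end{lemma}

\begin{proof}
We first check that $t$ is an arc of $\nc\D$ crossing $a$. This part is standard;
compare \cite{BMRRT,IY}. For $e\in D$, the first map in the exact sequence
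\[
\Hom(d,e)\to\Hom(a,e)\to\Ext^1(t,e)\to\Ext^1(d,e)=0
\]
is onto, so $\Ext^1(t,D)=0$. Also $h\ne0$, since $a$ is not a summand of $d$. By
(M1) it remains to see that $t$ is indecomposable.

Let $\varepsilon\in\End(t)$ be an idempotent. As $\Hom(d,\Sigma a)=0$, it extends to
an endomorphism $(\alpha,\delta,\varepsilon)$ of the triangle. The ring $\End(a)$ is
local, so after passing to $(1-\alpha,1-\delta,1-\varepsilon)$ if necessary,
$\alpha$ is invertible. Write $f\alpha^{-1}=\delta'f$. Then
$\delta\delta'f=f=\delta'\delta f$, so $\delta$ is invertible by minimality. Hence
$\varepsilon$ is invertible, that is, $\varepsilon=1$. So $t$ is indecomposable.

Now let $z\in\nc\D$. The triangle gives an exact sequence
\[
\Ext^1(z,\Sigma^{-1}t)\to\Ext^1(z,a)\to\Ext^1(z,d)\to\Ext^1(z,t)\to
\Ext^1(z,\Sigma a)
\]
whose middle term is zero. The last map is therefore injective, which gives (T1),
and the first is surjective, which gives (T2). By Proposition~B, $t\cong\rho a$.
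\end{proof}

\begin{proof}[Proof of Theorem~A]
Both notions of mutation pair require $\D\subset\X$ and $\D\subset\X'$. So it
suffices to show that, whenever $\D\subset\X\subset\nc\D$,
\begin{equation}\label{e:main}
\mu_D^-(\add\X)=\add\rho\X\qquad\text{and}\qquad\mu_D(\add\X)=\add\rho^{-1}\X .
\end{equation}
Extend $\rho$ additively to the objects of $\add(\nc\D)$. By (M1), these objects
have no extensions with $D$ in either direction. Taking direct sums of the triangles
of Lemma~\ref{l:cone} and of the split triangles $e\to e\oplus e\to e\to\Sigma e$
for $e\in\D$, we obtain for every $m\in\add(\nc\D)$ a triangle
\[
m\to d_m\to\rho m\to\Sigma m,\qquad d_m\in D .
\]
This proves both inclusions $\supset$ in \eqref{e:main}.

Conversely, let $m\to d\to t\to\Sigma m$ be a triangle with $m\in\add\X$, $d\in D$
and $\Ext^1(t,D)=0$. Both $m\to d$ and $m\to d_m$ are left $D$-approximations,
because $\Ext^1(-,D)$ vanishes on their cones. So the cones $t$ and $\rho m$ agree
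up to summands in $D$. As $\D\subset\rho\X$, we get $t\in\add\rho\X$.

Dually, given a triangle $t\to d\to m\to\Sigma t$ with $m\in\add\X$, $d\in D$ and
$\Ext^1(D,t)=0$, both $d\to m$ and $d_{\rho^{-1}m}\to m$ are right
$D$-approximations. So $t$ and $\rho^{-1}m$ agree up to summands in $D$, and
$t\in\add\rho^{-1}\X$.
\end{proof}

The application to torsion pairs now follows as in \cite{G}, from two results that
were not used above. Let $X=\add\X$ and $X^\perp=\{y:\Hom(X,y)=0\}$. Holm,
J\o rgensen and Rubey \cite{HJR} proved that $(X,X^\perp)$ is a torsion pair in
$\CC$ if and only if $\X$ is a Ptolemy diagram of type $D_n$. Zhou and Zhu \cite{ZZ}
proved that if $(X,X^\perp)$ is a torsion pair in $\CC$ and
$D\subset X\cap(\Sigma^{-1}X)^\perp$, then its mutations
$(\mu_D^-(X),\mu^-_{\Sigma D}(X^\perp))$ and $(\mu_D(X),\mu_{\Sigma D}(X^\perp))$
are torsion pairs.

\begin{corollary}[{Gratz \cite[\S6]{G}}]
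Let $\X$ be a Ptolemy diagram of type $D_n$, let $X=\add\X$, and let
$\D\subset\X\cap\nc\X$. Then $\rho\X$ and $\rho^{-1}\X$ are Ptolemy diagrams. They
correspond to the torsion parts $\mu_D^-(X)$ and $\mu_D(X)$ of the two mutations of
$(X,X^\perp)$.
\end{corollary}

\begin{proof}
The hypothesis says that $\D\subset\X\subset\nc\D$ or, by (M1), that
$D\subset X\cap(\Sigma^{-1}X)^\perp$. Combine \eqref{e:main} with the two results
just quoted.
\end{proof}

\end{document}
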